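\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain} \newtheorem{Thm}{ }[section]
\theoremstyle{definition} \newtheorem{Def}[Thm]{ }
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Res}{Res}
\title[Rank two bundles with canonical determinant]
{A short existence proof for rank two bundles with canonical determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B^k_{2,K}$ be the locus of stable rank two bundles with canonical
determinant and at least $k$ sections on a generic curve of genus $g$.
Teixidor i Bigas proved that it has a component of the expected dimension
when $4g\ge k^2$ and $(g,k)\ne(2,2),(4,4)$. We deduce this from a residue
computation for two explicit line bundles on a nodal curve, with no use of
limit linear series.
\end{abstract}

\maketitle

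\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge 2$ with
canonical bundle $K$. For $k\ge1$, write $B^k_{r,d}$ for the Brill--Noether
locus of stable bundles of rank $r$ and degree $d$ on $C$ with at least $k$
independent sections. Inside $B^k_{2,2g-2}$, whose expected dimension is
$4g-3-k^2$, lies the locus $B^k_{2,K}$ of bundles with determinant $K$.
Serre duality makes the latter a symmetric degeneracy locus, of expected
dimension
$$\rho^k_K=3g-3-\binom{k+1}{2}.$$

Bertram and Feinberg \cite{BF} and Mukai \cite{Mu} asked whether, on a
generic curve, $B^k_{2,K}$ is non-empty of this dimension whenever
$\rho^k_K\ge0$. Teixidor i Bigas \cite{T1} obtained the theorem below by
constructing rank two limit linear series on a chain of elliptic curves.
Limit linear series were later used by her to prove a Petri theorem for
these bundles \cite{T3}, and by Zhang \cite{Z} to enlarge the range of
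existence. Lange, Newstead and Park \cite{LNP} proved non-emptiness in
further cases of prime genus by computing cohomology classes.

Our purpose is to give a short proof of the main result of \cite{T1}.

\begin{Thm}\label{main}
{\bf Theorem} Assume that one of the following holds:
\begin{itemize}
\item $k=2k_1$, with $g\ge3$ if $k_1=1$, $g\ge5$ if $k_1=2$, and
$g\ge k_1^2$ if $k_1\ge3$;
\item $k=2k_1+1$, with $g\ge k_1^2+k_1+1$.
\end{itemize}
Then on a generic curve of genus $g$ the locus $B^k_{2,K}$ is non-empty and
has a generically smooth component of dimension $\rho^k_K$.
\end{Thm}

Since $\rho^k_K-(4g-3-k^2)=\binom k2-g$, one obtains as in \cite{T1}:

\begin{Thm}
{\bf Corollary} If in addition $g<\binom k2$, then some component of
$B^k_{2,2g-2}$ exceeds the expected dimension.
\end{Thm}

We find the bundles on the smooth curve itself, as extensions
$0\to L\to E\to M\to0$ with $L\otimes M=K$. If the three multiplication maps
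between sections of $L$ and $M$ are injective, so is the Petri map of $E$,
and this gives the dimension. The point is that a single such pair $L,M$
suffices, and that one can be written down on a grid of rational curves,
where injectivity is read off from residues. Thus only line bundles are
degenerated. We need no stability on reducible curves, no dimension theory
for degenerating rank two bundles, and no count of gluings. The classical
Brill--Noether theorem is not needed either.

Several ingredients are borrowed. Lifting sections to an extension by means
of the multiplication map is a well-known device in this problem; see
\cite{BF}, \cite{CF} and especially \cite{CAZ}, which is the closest to our
use of it. The secant criterion for stability is that of \cite{LN}.
Smoothing a reducible curve through its Petri map is a technique of Sernesi
\cite{S}. Our nodal curve is modelled on a union of lines on a smooth
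quadric, whose dual graph is studied in \cite{CDJP}. Finally, the
injectivity statements in \ref{prop} are special cases of harder theorems of
Gieseker \cite{G} and Teixidor i Bigas \cite{T2}. We do not use those
theorems: the computation in \ref{nodal} replaces them.

\section{Proof of existence}

The only result on $B^k_{2,K}$ that we quote is the one that explains its
expected dimension. It holds on every smooth curve.

\begin{Thm}\label{tangent}
{\bf Local structure} {\rm(\cite{BF}, \cite{Mu})} Every component of
$B^k_{2,K}$ has dimension at least $\rho^k_K$. At a point $E$ with
$h^0(E)=k$, the tangent space is the annihilator, in the
$(3g-3)$-dimensional space $H^0(S^2E)^*$, of the image of the Petri map
$$\mu_E:S^2H^0(E)\to H^0(S^2E).$$
In particular, if $\mu_E$ is injective, then $B^k_{2,K}$ is smooth of
dimension $\rho^k_K$ at $E$.
\end{Thm}

We shall build $E$ from the following line bundles.

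\begin{Thm}\label{prop}
{\bf Proposition} Let $0\le m<n\le m+2$ and $g\ge mn$. A generic curve of
genus $g$ carries line bundles $L,M$ such that
\begin{itemize}
\item[(a)] $L\otimes M\cong K$, \ $h^0(L)=m$ and $h^0(M)=n$;
\item[(b)] the multiplication maps
$$S^2H^0(L)\to H^0(L^2),\qquad S^2H^0(M)\to H^0(M^2),$$
$$H^0(L)\otimes H^0(M)\to H^0(K)$$
are injective;
\item[(c)] $M$ has no base points if $n\ge2$.
\end{itemize}
\end{Thm}

We first achieve this on a nodal curve, where $K$ means the dualizing sheaf.

\begin{Def}\label{grid}
{\bf A grid of rational curves} Take copies $X_0,\dots,X_m$ and
$Y_0,\dots,Y_n$ of $\PP^1$. Join $X_0$ to $Y_0$ at $g-mn+1$ nodes, and join
$X_i$ to $Y_j$ at one node for every other pair $(i,j)$. On each component,
place the nodes at generic points of the affine line. The resulting
connected curve $C_0$ has arithmetic genus
$$(m+1)(n+1)+(g-mn)-(m+n+2)+1=g.$$
Give a node $x\in X_i\cap Y_j$ the weight $w_x=1/\#(X_i\cap Y_j)$.

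Let $L$ be trivial on each $X_i$ and equal to $K|_{Y_j}$ on each $Y_j$. Let
$M$ be equal to $K|_{X_i}$ on each $X_i$ and trivial on each $Y_j$. The
gluings at a node $x\in X_i\cap Y_j$ are as follows. A function $u$ on $X_i$
and a form $\beta$ on $Y_j$ define a local section of $L$ when
$$\Res_x\beta=-w_x\,u(x),$$
and a form $\alpha$ on $X_i$ and a function $v$ on $Y_j$ define a local
section of $M$ when
$$\Res_x\alpha=w_x\,v(x).$$
\end{Def}

\begin{Thm}\label{nodal}
{\bf Lemma} The line bundles $L,M$ on $C_0$ satisfy {\rm(a)}, {\rm(b)} and
{\rm(c)}.
\end{Thm}

\begin{proof}
(a) The forms $u\alpha$ and $v\beta$ have opposite residues at $x$, so
multiplication gives an isomorphism $L\otimes M\cong K$. Let $z$ be the
coordinate on $X_i$ and put
$$f_{ij}(z)=\sum_{x\in X_i\cap Y_j}\frac{w_x}{z-x}.$$
For $j\ge1$ this has a single term, which we write $1/(z-x_{ij})$.

A section of $M$ is a constant $b_j$ on each $Y_j$. These constants
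prescribe its residues on $X_i$. A form with those residues exists exactly
when $\sum b_j=0$, and is then $\sum_jb_jf_{ij}\,dz$. The same applies to
$L$. Hence
$$H^0(L)=\Big\{a\in\CC^{m+1}:\sum a_i=0\Big\},\qquad
H^0(M)=\Big\{b\in\CC^{n+1}:\sum b_j=0\Big\}.$$

(b) An element of $H^0(L)\otimes H^0(M)$ is a matrix $(c_{ij})$, and its
image restricts on $X_i$ to $\sum_jc_{ij}f_{ij}\,dz$. The functions
$f_{i0},\dots,f_{in}$ have disjoint sets of poles. So the image vanishes
only if all $c_{ij}$ do.

An element of $S^2H^0(M)$ is a symmetric matrix $(q_{jl})_{0\le j,l\le n}$
whose rows sum to zero. Its image is $q_{jj}$ on $Y_j$ and
$\sum_{j,l}q_{jl}f_{ij}f_{il}\,dz^2$ on $X_i$. Suppose the image is zero.
Then the diagonal of $q$ vanishes. Fix $j\ge1$. The sum of the $j$-th row
and the coefficients of the simple poles at the points $x_{ij}$ give
$$\sum_{l\ne j}q_{jl}=0,\qquad
\sum_{l\ne j}f_{il}(x_{ij})\,q_{jl}=0\quad(i=0,\dots,m).$$
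These are $m+2$ linear equations in the $n$ unknowns $q_{jl}$, $l\neq j$.
The $(m+1)\times n$ matrix $\big(f_{il}(x_{ij})\big)_{i,l}$ is generic,
because moving a point of $X_i\cap Y_l$ along $X_i$ changes the entry
$(i,l)$ and no other. As $n\le m+2$, the system has rank $n$. Thus the rows
$1,\dots,n$ of $q$ vanish, and by symmetry and $q_{00}=0$ so does row $0$.
Since also $m\le n+2$, the same argument with the $X_i$ and $Y_j$ exchanged
applies to $S^2H^0(L)$.

(c) A section with $b_j\ne0$ vanishes nowhere on $Y_j$, nodes included. The
section $b=(0,1,-1,0,\dots,0)$ restricts on $X_i$ to
$$\frac{(x_{i1}-x_{i2})\,dz}{(z-x_{i1})(z-x_{i2})}.$$
This form has no zeros, so it generates $M$ at all remaining points.
\end{proof}

\begin{proof}[Proof of \ref{prop}]
Nodal curves of genus $g$, stable or not, form a smooth algebraic stack in
which the smooth curves are dense \cite{St}. So $C_0$ is a fiber of a flat
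projective family $\mathcal C\to S$, with $S$ a smooth irreducible variety,
whose generic fiber is a generic curve of genus $g$.

Write $L=\OO(D_1-D_2)$, where $D=D_1+D_2$ consists of $N$ distinct smooth
points and is ample enough that $H^1(\OO(D))=0$. Let $T$ be the $N$-fold
fiber product over $S$ of the smooth locus of $\mathcal C\to S$. It is
smooth over $S$, and letting the $N$ points move gives a family of line
bundles $L_t$ on curves $C_t$, $t\in T$, equal to $(C_0,L)$ at a point
$0\in T$. As $H^0(\OO_D(D))\to H^1(\OO_{C_0})$ is onto, every first order
deformation of $L$ on $C_0$ comes from a tangent vector at $0$ to the fiber
of $T\to S$.

By duality $H^1(L)=H^0(M)^*$. Hence near $0$ the spaces $H^0(L_t)$ and
$H^1(L_t)$ are the kernel and cokernel of an $n\times m$ matrix $\Phi(t)$ of
regular functions, with $\Phi(0)=0$. As usual (cf.\ \cite[Ch.~IV]{ACGH}),
the derivative of $\Phi$ along the fiber is given by cup product,
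$$H^1(\OO_{C_0})\to\operatorname{Hom}\big(H^0(L),H^1(L)\big).$$
This map is onto, being dual to the injection
$H^0(L)\otimes H^0(M)\to H^0(K)$. By the Jacobian criterion,
$Z=\{\Phi=0\}$ is smooth over $S$ at $0$.

For $t\in Z$, the bundles $L_t$ and $M_t=K\otimes L_t^{-1}$ satisfy (a).
Their spaces of sections therefore form vector bundles on $Z$ near $0$, and
(b) and (c) are open conditions there. By \ref{nodal} they hold on a
neighborhood of $0$ in $Z$, and this neighborhood dominates $S$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Put $n=k_1+1$, $m=k-n$ and $e=n-m$. For even $k$ we have $e=2$ and
$mn=k_1^2-1$; for odd $k$ we have $e=1$ and $mn=k_1^2+k_1$. So \ref{prop}
provides $L,M$ on the generic curve $C$. By Riemann--Roch,
$$\deg L=g-1-e,\qquad \deg M=g-1+e,\qquad h^0(M^2)=g-1+2e.$$
The extensions
$$0\to L\to E_\xi\to M\to0$$
have determinant $K$ and are classified by
$\xi\in H^1(L\otimes M^{-1})=H^0(M^2)^*$. The coboundary
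$H^0(M)\to H^1(L)=H^0(M)^*$ is the bilinear form $(s,t)\mapsto\xi(st)$. Let
$\Lambda$ be the space of $\xi$ that vanish on the image of $S^2H^0(M)$. By
(b),
\begin{equation}\label{dim}
\dim\Lambda=g-1+2e-\binom{k_1+2}{2}.
\end{equation}

Let $\xi\in\Lambda$ and $E=E_\xi$. All sections of $M$ lift to $E$, so
$h^0(E)=m+n=k$. The map $\mu_E$ sends the filtration
$$S^2H^0(L)\subset H^0(L)\cdot H^0(E)\subset S^2H^0(E)$$
into the sections of the filtration $L^2\subset L\cdot E\subset S^2E$, whose
quotients are $L^2$, $K$ and $M^2$. The maps induced on the successive
quotients are the three maps in (b). Hence $\mu_E$ is injective. By
\ref{tangent}, we only have to find $\xi\in\Lambda$ with $E_\xi$ stable.

If $E_\xi$ is not stable, it has an invertible subsheaf of degree exactly
$g-1$. Since $\deg L<g-1$, this subsheaf maps isomorphically onto $M(-D)$
for an effective divisor $D$ of degree $e$. The extension then splits over
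$M(-D)$, which by duality means that $\xi$ lies in
$$\Lambda_D=\{\xi\in\Lambda:\ \xi\text{ vanishes on }H^0(M^2(-D))\}.$$
Clearly $\dim\Lambda_D\le e$. Suppose that $D$ contains no base point of
$M$, and let $r(D)\ge1$ be the rank of $H^0(M)\to H^0(M|_D)$. Multiplying by
a section of $M$ with no zero on $D$, we see that
$S^2H^0(M)\to H^0(M^2|_D)$ has rank at least $r(D)$. Therefore
\begin{equation}\label{bad}
\dim\Lambda_D\le e-r(D).
\end{equation}
We now check that the spaces $\Lambda_D$ do not cover $\Lambda$.

\medskip
{\it Even $k$.} Here $e=2$, and by (c) the bundle $M$ defines a non-constant
morphism $\varphi:C\to\PP^{k_1}$. By (\ref{bad}), $\Lambda_D$ is at most a
line, and is zero unless $D$ lies in a fiber of $\varphi$. Such divisors
form a family of dimension at most one, so $\bigcup\Lambda_D$ has dimension
at most two. By (\ref{dim}) we are done if $g\ge\binom{k_1+2}{2}$. This
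bound is $3,6,10$ for $k_1=1,2,3$, and is less than $k_1^2$ for $k_1\ge4$.

Only $(k_1,g)=(2,5)$ and $(3,9)$ remain. In these cases $\dim\Lambda=2$, and
$M$ has degree $6$ or $10$. By (b) the curve $\varphi(C)$ lies on no
quadric, so its degree is at least three, and $\varphi$ has degree one or
two onto it. A generic curve of genus at least three has no involution, so
$\varphi$ is birational onto its image. Then only finitely many $D$ lie in
fibers, and finitely many lines do not cover $\Lambda$.

\medskip
{\it Odd $k$.} Here $e=1$, and by (\ref{bad}) we have $\Lambda_D=0$ unless
$D$ is a base point of $M$. If $k_1\ge1$ there are no base points, and
(\ref{dim}) gives $\dim\Lambda\ge\binom{k_1}{2}+1$. Any non-zero
$\xi\in\Lambda$ will do. If $k_1=0$, the finitely many base points
contribute at most a line each, while $\dim\Lambda=g\ge2$.
\end{proof}

\end{document}
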